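\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Oblique boundary conditions on Lipschitz domains]{Sharp $C^{1,\alpha}$ regularity for degenerate and singular fully nonlinear elliptic equations with oblique boundary conditions on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
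We prove $C^{1,\alpha}$ estimates up to the boundary for viscosity solutions of $|Du|^\gamma F(D^2u)=f$, $\gamma>-1$, under an oblique boundary condition on an arbitrary Lipschitz domain. The operator need not be convex and the Lipschitz constant need not be small. On $C^1$ domains and on convex domains the optimal exponent is the interior one, and at boundary points it is that of an equation in $n-1$ variables. On a general Lipschitz domain the only further restriction comes from the Dirichlet problem, and for the Laplacian this restriction is exact. The estimates fail on H\"older domains.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We study the regularity up to the boundary of viscosity solutions of
\begin{align}\label{equ}
\begin{cases}
|Du|^\gamma F(D^2u)=f & \text{in }\Omega,\\
\beta\cdot Du+\zeta u=g & \text{on }\partial\Omega.
\end{cases}
\end{align}
Here $\Omega\subset\R^n$, $n\ge2$, is a Lipschitz domain, $F$ is uniformly elliptic, $\gamma>-1$, the functions $\beta,\zeta,g$ are H\"older continuous, and $\beta$ is oblique.

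The viscosity theory of such equations goes back to Birindelli and Demengel \cite{BD}. Imbert and Silvestre \cite{IS} proved the interior $C^{1,\alpha}$ estimate for $\gamma>0$. Ara\'ujo, Ricarte and Teixeira \cite{ART} showed that it holds whenever $\alpha\le1/(1+\gamma)$ and $\alpha<\alpha_F$, where $\alpha_F$ is the interior exponent of $F(D^2h)=0$. Interior estimates in terms of $\norm{f}_{L^p}$, $p>n$, are due to Kim and Lee \cite{KL}; see also \cite{Lq}. For the Dirichlet problem we refer to \cite{AS}.

For $\gamma=0$, Milakis and Silvestre \cite{MS} treated the Neumann condition on a flat boundary, and Li and Zhang \cite{LZ} the oblique condition on $C^1$ domains. On Lipschitz domains, Lieberman \cite{Li02} proved continuity of the gradient for a class of equations that includes linear and Bellman equations. The linear theory in nonsmooth domains is developed in \cite{Li13,Sa,DL}.

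For $\gamma>0$, the Neumann problem on $C^2$ domains was studied by Banerjee and Verma \cite{BV} and by Ricarte \cite{Ri}. The work closest to ours is that of Byun, Kim and Oh \cite{BKO}. They proved a $C^{1,\alpha}$ estimate for \eqref{equ} on $C^1$ domains when $\gamma\ge0$, $\alpha\le1/(1+\gamma)$ and $\alpha<\alpha_0$. Here $\alpha_0$ is the exponent of the homogeneous oblique problem in a half-ball. Their theorem has since been extended to double phase degeneracy \cite{BO}, to general singular or degenerate laws \cite{BKK}, and to Hamiltonian terms \cite{BR,Huo}. All of these extensions assume a $C^1$ boundary and are stated in terms of $\alpha_0$. For a general nonconvex $F$, the information they use about $\alpha_0$ is a positive lower bound depending on the ellipticity and obliqueness constants.

Our aim is to remove the $C^1$ assumption and to identify the exponent. We prove the $C^{1,\alpha}$ estimate on every Lipschitz domain, in terms of $\norm{f}_{L^p}$ with $n<p\le\infty$, for
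\[
\alpha<\min\{\alpha_F,\kappa\},\qquad \alpha\le\frac{1-n/p}{1+\max\{\gamma,0\}}.
\]
The number $\kappa>0$ is the rate at which subsolutions with zero \emph{Dirichlet} data decay at $\partial\Omega$. It does not depend on $\beta$. To our knowledge, the Lipschitz case is new for general nonconvex $F$ even if $\gamma=0$, and for $\gamma\neq0$ even if $F=\Delta$. The result is sharp in the following senses.
\begin{itemize}
\item On $C^1$ domains and on convex domains $\kappa=1$. Thus $\alpha_0$ can be replaced by $\alpha_F$, and the boundary causes no loss for any $F$.
\item At a boundary point, $\alpha_F$ can be replaced by the exponent of the restriction of $F$ to the hyperplane $\beta^\perp$, and by nothing larger. In dimension three this exponent is $1$ for every $F$.
\item For $F=\Delta$ and $\beta=e_n$ on any Lipschitz epigraph, the range above is necessary as well as sufficient.
\item The estimate fails on $C^{0,s}$ domains for every $s<1$.
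\end{itemize}
For nonlinear $F$ at re-entrant boundary points we do not claim that $\kappa$ is the best exponent. Unlike \cite{Huo}, we do not let $F$ depend on $x$.

As in \cite{IS,BKO}, we argue by improvement of flatness, so we need compactness for equations that degenerate at an arbitrary gradient $q$. In \cite{BKO} this comes from a boundary $L^\epsilon$ estimate, and the authors point out that the Ishii--Lions method \cite{IL} is hard to apply with an oblique condition. We observe that the method does apply if one asks only for a Lipschitz bound up to a small additive error. We double variables with a gauge that is independent of the oblique direction outside a cone, in the spirit of Dupuis and Ishii \cite{DI}.

The limit problem is posed on a Lipschitz epigraph, where the existing estimates for nonconvex $F$ do not apply. A second blow-up shows that the oblique derivative of the limit vanishes continuously on the boundary. It then decays at any rate below $\kappa$, so at small scales the limit is close to an interior solution in $n-1$ variables. Viewing the oblique derivative as a solution of a Dirichlet problem is a classical idea \cite{Sa,Li13}, and on flat boundaries a reduction to $n-1$ variables is used for second derivative estimates in \cite{MS,LZ}. We handle $L^p$ data with a corrector, a device also used in \cite{KL}.

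Section \ref{sec2} contains the assumptions, the main results and some preliminaries. In Section \ref{sec3} we prove the approximate Lipschitz estimate, and in Section \ref{sec4} the improvement of flatness. The regularity theorems are proved in Section \ref{sec5}, and their optimality in Section \ref{sec6}.

\section{Preliminaries and main results}\label{sec2}

We write $x=(x',x_n)$ and $t^\pm=\max\{\pm t,0\}$. For an open set $\Omega$ we put $\Omega_r(x_0)=\Omega\cap B_r(x_0)$, $\Omega_r=\Omega_r(0)$ and $\partial\Omega_r=\partial\Omega\cap B_r$. Let $\PP^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. An operator $F$ on symmetric matrices is called \emph{elliptic} if $F(0)=0$ and
\[
\PP^-(N)\le F(M+N)-F(M)\le\PP^+(N)\quad\text{for all }M,N.
\]
We fix an elliptic $F$ and a positively homogeneous elliptic operator $\MM$ such that
\begin{align}\label{maj}
F(M+N)-F(M)\le\MM(N)\quad\text{for all }M,N.
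\end{align}
One can always take $\MM=\PP^+$, and one can take $\MM=F$ if $F$ is linear.

Let $L\ge1$ and let $e$ be a unit vector. An \emph{$L$-epigraph in the direction $e$} is a set $\{x_n>\varphi(x')\}$, in orthonormal coordinates with $e_n=e$, where $\varphi:\R^{n-1}\to\R$ is $L$-Lipschitz and $\varphi(0)=0$. Our assumption on $\Omega$ and $\beta$ is the following.
\begin{itemize}
\item[(O)] There are $\delta_0,R_0\in(0,1]$ and $L\ge1$ such that $\delta_0\le|\beta|\le1$ and, for each $x_0\in\partial\Omega$, the set $\Omega-x_0$ coincides in $B_{R_0}$ with an $L$-epigraph in the direction $\beta(x_0)/|\beta(x_0)|$.
\end{itemize}
By Proposition \ref{obl} below, the usual obliqueness condition on a bounded Lipschitz domain implies (O).

Three exponents enter the results. Let $\alpha_F$ be the supremum of the $\sigma\in(0,1)$ for which there is $C_\sigma$ such that every viscosity solution of $F(D^2h)=0$ in $B_1$ satisfies
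\begin{align}\label{int}
\norm{h}_{C^{1,\sigma}(B_{1/2})}\le C_\sigma\big(1+\norm{h}_{L^\infty(B_1)}\big).
\end{align}
Define $\alpha_{F,e}\ge\alpha_F$ in the same way, using only solutions that are constant in the direction $e$. It is the interior exponent of the restriction of $F$ to $e^\perp$. Finally, let $\kappa$ be the supremum of the $\sigma\in(0,1)$ for which there is $C_\sigma$ such that
\begin{align}\label{dec}
w(x)\le C_\sigma\big(|x-x_0|/r\big)^\sigma\quad\text{in }B_r(x_0)
\end{align}
whenever $x_0\in\partial\Omega$, $0<r\le1$, and $w\le1$ is a continuous viscosity solution of $\MM(D^2w)\ge0$ in $B_r(x_0)$ that vanishes outside $\Omega$.

Our main result is the following. The origin may be any point of $\R^n$, and the constants do not depend on its position relative to $\Omega$.

\begin{thm}\label{main}
Assume \textup{(O)}. Let $\gamma>-1$, $n<p\le\infty$ and
\begin{align}\label{range}
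0<\alpha<\kappa,\qquad \alpha\le\frac{1-n/p}{1+\gamma^+}.
\end{align}
Let $f\in C(\overline\Omega)$ and $\beta,\zeta,g\in C^\alpha(\partial\Omega)$. Let $u$ be a bounded viscosity solution of \eqref{equ} in $\overline\Omega\cap B_1$, and put
\[
K=1+\norm{u}_{L^\infty(\Omega_1)}+\norm{f}_{L^p(\Omega_1)}^{\frac1{1+\gamma}}+\norm{g}_{C^\alpha(\partial\Omega_1)}.
\]
\begin{enumerate}
\item[(i)] If $\alpha<\alpha_F$, then $u\in C^{1,\alpha}(\overline{\Omega_{1/2}})$ and $\norm{u}_{C^{1,\alpha}(\overline{\Omega_{1/2}})}\le CK$.
\item[(ii)] If $x_0\in\partial\Omega_{1/2}$, $e=\beta(x_0)/|\beta(x_0)|$ and $\alpha<\alpha_{F,e}$, then there is an affine function $l$ with $|Dl|\le CK$ and $\beta(x_0)\cdot Dl+\zeta(x_0)u(x_0)=g(x_0)$ such that
\[
|u(x)-l(x)|\le CK|x-x_0|^{1+\alpha}\quad\text{in }\Omega_1.
\]
\end{enumerate}
The constant $C$ depends only on $n,\lambda,\Lambda,\MM,L,R_0,\delta_0,\gamma,p,\alpha,[\beta]_{C^\alpha},\norm{\zeta}_{C^\alpha}$, and on a pair $(\sigma,C_\sigma)$ with $\sigma>\alpha$ for which \eqref{int} and \eqref{dec} hold. In \textup{(ii)}, \eqref{int} is needed only for solutions constant in the direction $e$. The term $1$ can be omitted from $K$ if it can be omitted from \eqref{int}.
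\end{thm}

We call $\Omega$ \emph{exterior flat} if for each $\eta>0$ there is $r_\eta>0$ with the following property. For all $x_0\in\partial\Omega$ and $r\le r_\eta$ there is a unit vector $\mathbf m$ with $\Omega_r(x_0)\subset\{(x-x_0)\cdot\mathbf m>-\eta r\}$. Examples are bounded $C^1$ domains, convex domains, domains with a uniform exterior ball condition, and finite intersections of these.

\begin{cor}\label{cor}
If $\Omega$ is also exterior flat, then Theorem \ref{main} holds with $\kappa=1$. If in addition $n\le3$, then part \textup{(ii)} holds for every elliptic $F$ and every $\alpha\in(0,1)$ with $\alpha\le(1-n/p)/(1+\gamma^+)$.
\end{cor}

The proof uses the equation only through a pair of inequalities, and gives the following more general statement.

\begin{thm}\label{gen}
Assume \textup{(O)} and \eqref{range}, with $\gamma\ge0$ and $n<p\le\infty$. Let $0\le m<2-n/p$ and $0\le f\in C(\overline\Omega)$. Let $u$ be a viscosity solution of
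\begin{align}\label{ineq}
\begin{cases}
|F(D^2u)|\le f\,\big(|Du|^{-\gamma}+|Du|^m\big) & \text{in }\Omega_1,\\
\beta\cdot Du+\zeta u=g & \text{on }\partial\Omega_1,
\end{cases}
\end{align}
where $\norm{u}_{L^\infty}$, $\norm{f}_{L^p}$, $\norm{g}_{C^\alpha}$, $\norm{\zeta}_{C^\alpha}$, $[\beta]_{C^\alpha}\le H$ in $B_1$. Then \textup{(i)} and \textup{(ii)} of Theorem \ref{main} hold with $K=1$ and with $C$ depending also on $H$ and $m$. The same is true for $m=2-n/p$, with $C$ depending also on the modulus of continuity of $u$.
\end{thm}

\begin{rmk}
Consider $\Phi(x,|Du|)F(D^2u)+\mathcal H(x,Du)=f$ with $f$ bounded. Suppose that $\Phi(x,t)\ge c\min\{t^i,t^s\}$ with $-1<i\le s$, and that $|\mathcal H(x,\xi)|\le C(1+|\xi|^\mu)$ with $0\le\mu\le2+i$. Then Theorem \ref{gen} applies with $p=\infty$, $\gamma=s^+$ and $m=(\mu-i)^+$, and allows $\alpha\le1/(1+s^+)$. For $i<0$ this improves the bound $1/(1+s-i)$ of \cite{BKK,Huo}. It also relaxes the growth condition $\mu\le1+i$ of \cite{BR,Huo}.
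\end{rmk}

In the next theorem, to say that (i) or (ii) holds means that it holds for all solutions and all positions of the origin, with a single constant.

\begin{thm}\label{sharp}
Let $\gamma>-1$, $n<p\le\infty$, $\alpha\in(0,1)$, $\beta=e_n$ and $\zeta=0$.
\begin{enumerate}
\item[(a)] Let $F$ be elliptic and $\Omega=\{x_n>0\}$. If \textup{(i)} holds, then $\alpha\le\alpha_F$. If \textup{(ii)} holds, then $\alpha\le\alpha_{F,e_n}$. In either case $\alpha\le(1-n/p)/(1+\gamma^+)$.
\item[(b)] Let $F=\MM=\Delta$, and let $\Omega$ be any $L$-epigraph in the direction $e_n$. Then \textup{(i)} holds if and only if $\alpha$ satisfies \eqref{range}.
\item[(c)] For each $s\in(0,1)$, the exterior flat domain $\Omega=\{x_2>|x_1|^s\}\subset\R^2$ carries a harmonic function $u\in C^1(\overline\Omega)$ with $\partial_2u\in C^\alpha(\partial\Omega_1)$ and $u\notin C^{1,\alpha}(\overline{\Omega_{1/2}})$.
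\end{enumerate}
\end{thm}

For instance, in a plane sector of opening $\omega\in(\pi,2\pi)$ the threshold in (b) is $\kappa=\pi/\omega$.

We use the following notion of solution. It asks less than the definition in \cite{BKO} and than the relaxed definition in \cite{CIL}, so the regularity theorems apply to both. Local extrema are always taken relative to the closure of the domain.

\begin{defn}
A function $u\in C(\overline\Omega\cap B_1)$ is a viscosity solution of \eqref{equ} if the following holds. Whenever $\phi\in C^2$, $u-\phi$ has a local maximum at $x\in\overline\Omega\cap B_1$, and $D\phi(x)\ne0$, we have
\[
|D\phi(x)|^\gamma F(D^2\phi(x))\ge f(x),\quad\text{or}\quad x\in\partial\Omega\ \text{ and }\ \beta(x)\cdot D\phi(x)+\zeta(x)u(x)\ge g(x).
\]
At a local minimum the reversed inequalities are required. For \eqref{ineq}, the first alternative is replaced by $F(D^2\phi)\ge-f(|D\phi|^{-\gamma}+|D\phi|^m)$ at a maximum and by $F(D^2\phi)\le f(|D\phi|^{-\gamma}+|D\phi|^m)$ at a minimum.
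\end{defn}

We shall use the following known facts, in which $G$ is an elliptic operator.
\begin{itemize}
\item[(F1)] Solutions of $G(D^2h)=0$ in $B_1$ satisfy $\norm{h}_{C^{1,\bar\alpha}(B_{1/2})}\le C\norm{h}_{L^\infty(B_1)}$, with $\bar\alpha>0$ and $C$ depending only on $n,\lambda,\Lambda$. The Dirichlet problem in a ball with continuous data has a unique solution, and this solution is stable under locally uniform convergence of $G$ \cite{CC,CIL}. A function of $x'$ solves $G(D^2h)=0$ if and only if it solves the equation obtained by restricting $G$ to $e_n^\perp$.
\item[(F2)] If $G$ satisfies \eqref{maj} and $h_1,h_2$ solve $G(D^2h)=0$, then $\MM(D^2(h_1-h_2))\ge0$. For $\MM=\PP^+$ this is \cite[Theorem 5.3]{CC}, and in general it follows directly from the theorem on sums \cite[Theorem 3.2]{CIL}. Hence each directional derivative $w$ of a solution satisfies $\MM(D^2(\pm w))\ge0$.
\item[(F3)] If $q\in\R^n$ and $|Dh-q|\,G(D^2h)=0$ in the viscosity sense in an open set, then $G(D^2h)=0$ there \cite[Lemma 6]{IS}.
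\item[(F4)] If $p>n$ and $\hat f$ is smooth on $\overline{B_2}$, then the solution of $\PP^-(D^2\psi)=\hat f$ in $B_2$ with zero boundary values belongs to $C^2(B_2)$, and $\norm{\psi}_{C^1(B_1)}\le C\|\hat f\|_{L^p(B_2)}$ \cite[Chapters 3 and 8]{CC}.
\end{itemize}
We also fix $\vartheta=n\Lambda/\lambda$, so that $\PP^-(D^2|x|^{-\vartheta})>0$ for $x\ne0$.

\begin{prop}\label{obl}
Let $\Omega$ be a bounded Lipschitz domain with inner normal $\mathbf n$. If $\beta$ is continuous, $|\beta|\le1$, and $\beta\cdot\mathbf n\ge\delta_0$ almost everywhere on $\partial\Omega$, then \textup{(O)} holds with $L=4/\delta_0$.
\end{prop}

\begin{proof}
Near $x_0\in\partial\Omega$ write $\Omega=\{\chi>0\}$, where $\chi(y)=y_n-\psi(y')$ in some orthonormal coordinates and $\psi$ is Lipschitz. Then $D\chi=|D\chi|\mathbf n$ and $|D\chi|\ge1$ almost everywhere. By the uniform continuity of $\beta$, there is a ball about $x_0$, of radius independent of $x_0$, in which $\xi\cdot D\chi\ge\delta_0/2$ almost everywhere whenever $|\xi-\beta(x_0)|\le\delta_0/4$. So $\chi$ increases strictly, at a uniform rate, in all of these directions. In a smaller ball, $\{\chi>0\}$ is therefore the region above a $(4/\delta_0)$-Lipschitz graph over $\beta(x_0)^\perp$. Extend the graph to the whole hyperplane with the same constant.
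\end{proof}

\begin{prop}\label{kappa}
Under \textup{(O)}, $\kappa\ge\kappa_0(n,\lambda,\Lambda,L)>0$. If $\Omega$ is exterior flat, then $\kappa=1$.
\end{prop}

\begin{proof}
Let $w$ be as in \eqref{dec} with $r$ small, and rescale $B_r(x_0)$ to $B_1$. Suppose that $w=0$ in $B_t(y)$, where $|y|=1/4$ and $t<1/4$. Since $\PP^+(D^2w)\ge0$, comparison gives
\[
w(x)\le\frac{t^{-\vartheta}-|x-y|^{-\vartheta}}{t^{-\vartheta}-(2/3)^{-\vartheta}}\quad\text{for }t\le|x-y|\le2/3.
\]
By (O) we can take $t=1/(8L)$. This gives $w\le1-\theta$ in $B_{1/4}$ with $\theta=\theta(n,\lambda,\Lambda,L)>0$, and the first claim follows by iteration. If $\Omega$ is exterior flat and $r\le r_\eta$, we can take $y=-\mathbf m/4$ and $t=1/4-\eta$. Given $\sigma<1$, we obtain $w\le C\eta\le\eta^\sigma$ in $B_\eta$ for small $\eta$. Iteration gives \eqref{dec}.
\end{proof}

\section{Approximate Lipschitz estimates for equations that hold only where $|Du-q|\ge\epsilon$}\label{sec3}

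In this section and the next, $U$ is either $\R^n$ or an $L$-epigraph in a direction $e$, and $G$ is elliptic.

\begin{defn}\label{eps}
Let $q\in\R^n$ and $0<\epsilon<1$. A function $v\in C(\overline U\cap B_1)$ is an \emph{$\epsilon$-subsolution} for $(G,U,q)$ if the following holds. Whenever $\phi\in C^2$, $v-\phi$ has a local maximum at $x\in\overline U\cap B_1$, and
\begin{align}\label{adm}
|D\phi(x)|\le1/\epsilon,\qquad|D\phi(x)-q|\ge\epsilon,
\end{align}
we have
\[
G(D^2\phi(x))\ge0,\quad\text{or}\quad x\in\partial U\ \text{ and }\ \partial_e\phi(x)\ge-\epsilon.
\]
An \emph{$\epsilon$-supersolution} is defined with local minima and the alternatives $G(D^2\phi(x))\le0$ and $\partial_e\phi(x)\le\epsilon$. We call $v$ an \emph{$\epsilon$-solution} if $|v|\le1$ and there are an $\epsilon$-subsolution $\underline v$ and an $\epsilon$-supersolution $\overline v$ with $|\underline v-v|\le\epsilon$ and $|\overline v-v|\le\epsilon$.
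\end{defn}

\begin{thm}\label{lip}
There are $C_1\ge1$ and $\epsilon_1>0$, depending only on $n,\lambda,\Lambda,L$, such that for every $q\in\R^n$ and $\epsilon\le\epsilon_1$, every $\epsilon$-solution satisfies
\[
|v(x)-v(y)|\le C_1|x-y|+5\epsilon\quad\text{for }x,y\in\overline U\cap B_{1/2}.
\]
\end{thm}

\begin{proof}
Take coordinates with $e_n=e$, or any coordinates if $U=\R^n$. Define
\[
\nu(z)=\Big(|z'|^6+\big((z_n^2-L^2|z'|^2)^+\big)^3\Big)^{1/6}.
\]
The function $\nu$ is even and homogeneous of degree one. Away from the origin it is positive and $C^2$, with $c\le|D\nu|\le C$ by Euler's identity. Also $\nu^6\in C^2(\R^n)$. We have $\partial_n\nu(z)\le0$ when $z_n\le L|z'|$, and therefore
\begin{align}\label{sign}
\partial_n\nu(x-y)\le0\le\partial_n\nu(y-x)\quad\text{for }x\in\partial U,\ y\in\overline U,\ x\ne y.
\end{align}
Let $T=\max_{|z|\le1/2}\nu(z)$ and $\omega(t)=t-t^2/(4T)$, so that $1/2\le\omega'\le1$ on $[0,T]$. Choose $A$ with $A\nu^6\ge5$ on $\partial B_{1/4}$.

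Fix $z\in\overline U\cap B_{1/2}$. For $x,y\in\overline U\cap\overline{B_{1/4}(z)}$ and a number $S\ge1$ to be chosen, put
\begin{gather*}
\psi(x)=A\nu(x-z)^6-2\epsilon(x_n-z_n),\qquad\Theta=S\,\omega\circ\nu,\\
\Psi(x,y)=\underline v(x)-\overline v(y)-\Theta(x-y)-\psi(x)-\psi(y).
\end{gather*}
We claim that $\Psi\le3\epsilon$ for some $S$ bounded in terms of $n,\lambda,\Lambda,L$. Taking $y=z$ then gives $v(x)-v(z)\le C|x-z|+5\epsilon$ for $|x-z|\le1/4$. This proves the theorem, since $|v|\le1$.

Suppose that the maximum of $\Psi$ exceeds $3\epsilon$ and is attained at $(x,y)$. Since $\psi\ge-\epsilon/2$, we have $x\ne y$. By the choice of $A$, both points lie in the open ball $B_{1/4}(z)$. Apply the theorem on sums \cite[Theorem 3.2]{CIL} to $\underline v-\psi$ and $\overline v+\psi$. For each $\eta>0$ it gives matrices $X\le Y$ such that, with closed semijets taken relative to $\overline U$,
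\begin{align*}
(\xi,X+D^2\psi(x))&\in\overline J^{2,+}\underline v(x), & \xi&=D\Theta(x-y)+D\psi(x),\\
(\tilde\xi,Y-D^2\psi(y))&\in\overline J^{2,-}\overline v(y), & \tilde\xi&=D\Theta(x-y)-D\psi(y).
\end{align*}
Moreover, for $\theta=(x-y)/|x-y|$ and small $\eta$,
\[
(X-Y)\theta\cdot\theta\le4D^2\Theta(x-y)\theta\cdot\theta+\eta=-\frac{2S}{T}\nu(\theta)^2+\eta\le-cS.
\]
Consequently
\begin{align}\label{contra}
G(X+D^2\psi(x))-G(Y-D^2\psi(y))\le\PP^+(X-Y)+C\le-c\lambda S+C.
\end{align}

There are $S_0$ and $c_2<1<C_2$ such that, for $S\ge S_0$, the right side of \eqref{contra} is negative and $|\xi|,|\tilde\xi|\in[c_2S,C_2S]$. Let $S_1=(C_2S_0+4)/c_2$. The intervals corresponding to $S_0$ and $S_1$ are at distance $4$ from each other. We choose $S\in\{S_0,S_1\}$ so that $|q|$ is at distance at least $2$ from $[c_2S,C_2S]$. If $\epsilon_1<1/(C_2S_1)$, then all vectors near $\xi$ or $\tilde\xi$ satisfy \eqref{adm}.

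By \eqref{sign}, $\xi_n\le-2\epsilon$ if $x\in\partial U$, and $\tilde\xi_n\ge2\epsilon$ if $y\in\partial U$. So the boundary alternative of Definition \ref{eps} is excluded for all jets close to the two above. Hence
\[
G(X+D^2\psi(x))\ge0\ge G(Y-D^2\psi(y)),
\]
which contradicts \eqref{contra}.
\end{proof}

\section{Improvement of flatness}\label{sec4}

Fix $0<\alpha<\sigma<1$ and a constant $C_\sigma$. We call the pair $(G,U)$ \emph{$\epsilon$-admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $G$ is elliptic and satisfies \eqref{maj}.
\item[(A2)] Let $r\le1$ and let $k$ solve $G(D^2k)=0$ in $B_r$. If $U\ne\R^n$, assume also that $k$ is constant in the direction $e$. Then
\[
|k(x)-k(0)-Dk(0)\cdot x|\le C_\sigma(|x|/r)^{1+\sigma}\big(\norm{k}_{L^\infty(B_r)}+\epsilon\big)\quad\text{in }B_{r/2}.
\]
\item[(A3)] If $U\ne\R^n$, then \eqref{dec} holds at $x_0=0$, with $U$ in place of $\Omega$.
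\end{itemize}
In Lemmas \ref{comp}--\ref{aff}, $v_j$ is an $\epsilon_j$-solution for $(G_j,U^j,q_j)$, the pair $(G_j,U^j)$ is $\epsilon_j$-admissible, and $\epsilon_j\to0$. The constants in these lemmas depend only on $n,\lambda,\Lambda,L,\alpha,\sigma,C_\sigma$.

After passing to a subsequence, $G_j\to G$ locally uniformly and $q_j\to q\in\R^n\cup\{\infty\}$. We may also assume that either $U^j=U=\R^n$ for all $j$, or each $U^j$ is the image of $\{x_n>\varphi_j(x')\}$ under an orthogonal map $O_j$, where $O_j$ converges and $\varphi_j$ converges locally uniformly. In the second case the directions $e_j$ converge to some $e$, and the limit domain $U$ is an $L$-epigraph in the direction $e$. Every compact subset of $U$ lies in $U^j$ for large $j$. We choose coordinates with $e_n=e$.

\begin{lem}\label{comp}
Along a subsequence, $\sup_{\overline{U^j}\cap B_{1/2}}|v_j-h|\to0$ for a $C_1$-Lipschitz function $h$ on $\R^n$, and the following hold.
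\begin{enumerate}
\item $G(D^2h)=0$ in $U_{1/2}$.
\item Let $x\in\partial U_{1/2}$, $\phi\in C^2$ and $D\phi(x)\ne q$. If $h-\phi$ has a local maximum at $x$, then $\max\{G(D^2\phi(x)),\partial_n\phi(x)\}\ge0$. If it has a local minimum at $x$, then $\min\{G(D^2\phi(x)),\partial_n\phi(x)\}\le0$.
\item $G$ satisfies \textup{(A1)}, and \textup{(A2)} with $\epsilon=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $h_j(x)=\inf\{v_j(y)+C_1|x-y|:y\in\overline{U^j}\cap B_{1/2}\}$ are $C_1$-Lipschitz. By Theorem \ref{lip}, $|h_j-v_j|\le5\epsilon_j$ on $\overline{U^j}\cap B_{1/2}$. The Arzel\`a--Ascoli theorem gives $h$.

Suppose that $h-\phi$ has a local maximum at $x\in\overline U\cap B_{1/2}$, which we may assume to be strict, and that $D\phi(x)\ne q$. Then $\underline v_j-\phi$ has a local maximum relative to $\overline{U^j}$ at points $x_j\to x$. For large $j$, \eqref{adm} holds at $x_j$. Passing to the limit in Definition \ref{eps}, and arguing in the same way at minima, we obtain (2). We also obtain the equation in $U_{1/2}$ for test functions with gradient different from $q$, and (1) follows from (F3).

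Condition (A1) clearly passes to the limit. Let $k$ be as in (A2) for $G$, and let $r'<r$. Solve the Dirichlet problem for $G_j$ in $B_{r'}$ with boundary values $k$. If $U\ne\R^n$, solve instead for the restriction of $G_j$ in $B_{r'}\cap e_j^\perp$, and extend the solution as a constant in the direction $e_j$. By (F1), these solutions converge to $k$ uniformly in $B_{r'}$ and locally in $C^1$. Apply (A2) to them, and let $j\to\infty$ and then $r'\to r$.
\end{proof}

The next lemma turns the weak boundary condition (2) into a Dirichlet condition for $\partial_nh$.

\begin{lem}\label{van}
Let $U\ne\R^n$. Then $w=\partial_nh$ tends to zero at every point of $\partial U_{1/2}$, and $|w(x)|\le C|x|^\sigma$ in $U_{1/4}$.
\end{lem}

\begin{proof}
By (F1) and (F2), $w$ is continuous in $U_{1/2}$, $|w|\le C_1$ and $\MM(D^2(\pm w))\ge0$. Write $U=\{x_n>\varphi(x')\}$ and let $z\in\partial U_{1/2}$. Suppose that
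\[
\mu=\limsup_{U\ni x\to z}w(x)>0.
\]
Choose $x_i\to z$ with $w(x_i)\to\mu$. Put $z_i=(x_i',\varphi(x_i'))$ and $d_i=|x_i-z_i|$, so that $d_i\to0$, and define
\[
\hat h_i(x)=\frac{h(z_i+d_ix)-h(z_i)}{d_i},\qquad V^i=\frac{U-z_i}{d_i},\qquad\hat G_i(M)=d_iG(M/d_i).
\]
On any fixed ball and for large $i$, these satisfy (1) and (2) of Lemma \ref{comp} with the same $q$. Along a subsequence they converge to a Lipschitz function $\hat h$, an $L$-epigraph $V$ and an elliptic operator $\hat G$. By (F1), $\hat h_i\to\hat h$ in $C^1_{\rm loc}(V)$.

Thus $\hat G(D^2\hat h)=0$ and $\partial_n\hat h\le\mu$ in $V$, with $\partial_n\hat h(e_n)=\mu$. By (F2) and the strong maximum principle, $\partial_n\hat h\equiv\mu$ in $V$. So $\hat h$ agrees on $\overline V$ with a Lipschitz function $\ell(x)=\mu x_n+a(x')$. Translating in the direction $e_n$ shows that $\hat G(D^2\ell)=0$ in all of $\R^n$. Then (F1), applied in large balls, shows that $\ell$ is affine.

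Let $\phi=\ell+\eta|x+e_n|^{-\vartheta}$ with $\eta>0$. On $\overline V$, the function $\hat h-\phi$ attains its minimum exactly at the points nearest to $-e_n$, whose distance from $-e_n$ is at most $1$. So for large $i$ the function $\hat h_i-\phi$ has a local minimum relative to $\overline{V^i}$ at a point $y_i$ with
\[
(1+L^2)^{-1/2}\le|y_i+e_n|\le2.
\]
In this shell, $0<|D\phi-D\ell|\le C\eta$. If $\eta$ is small, it follows that $\partial_n\phi(y_i)>0$ and $D\phi(y_i)\ne q$, whether or not $D\ell=q$. Also $\hat G_i(D^2\phi(y_i))\ge\PP^-(D^2\phi(y_i))>0$. This contradicts (1) if $y_i\in V^i$, and (2) if $y_i\in\partial V^i$. Hence $\mu\le0$. The same argument applied to $-h$, with the operator $-G(-M)$ and the vector $-q$, proves the first claim.

Now let $\eta>0$, and extend $(\pm w-\eta)^+/C_1$ by zero outside $U$. This is a continuous subsolution for $\MM$ in $B_{1/2}$, and it is at most $1$. The part of its support in $\overline{B_{1/4}}$ is a compact subset of $U$, and hence of $U^j$ for large $j$. By (A3), $\pm w-\eta\le C_1C_\sigma(4|x|)^\sigma$ in $U_{1/4}$. Let $\eta\to0$.
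\end{proof}

\begin{lem}\label{aff}
Let $\sigma'=(\alpha+\sigma)/2$. For each $s\in(0,1/8]$ there is an affine function $l$ with $|Dl|\le C_0$ and $\norm{h-l}_{L^\infty(U_s)}\le Cs^{1+\sigma'}$. If $U\ne\R^n$, it can be chosen with $\partial_nl=0$.
\end{lem}

\begin{proof}
If $U=\R^n$, this follows from Lemma \ref{comp}(3). Let $U\ne\R^n$, and put
\[
E(R)=\inf\big\{\norm{h-l}_{L^\infty(U_R)}:l\text{ affine},\ \partial_nl=0\big\}.
\]
For $R\le1/4$, let $r=R/(L+2)$ and $h_r(x)=h(x+(L+1)re_n)$. The ball $B_r+(L+1)re_n$ lies in $U_R$. So $G(D^2h_r)=0$ in the whole of $B_r$, and Lemma \ref{van} gives
\begin{align}\label{shift}
|\partial_nh_r|\le CR^\sigma\ \text{ in }B_r,\qquad|h_r-h|\le CR^{1+\sigma}\ \text{ in }U_r.
\end{align}

Let $k=k(x')$ solve the restricted equation in $\{|x'|<r/2\}$, with boundary values $h_r(x',0)$. We claim that
\begin{align}\label{reduce}
|h_r-k|\le CR^{1+\sigma}\quad\text{in }Q=\{|x'|<r/2,\ |x_n|<r/2\}.
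\end{align}
Choose $A=CR^{\sigma-1}$ with $Ar>\sup_{B_r}|\partial_nh_r|$, and let
\[
\psi=Ax_n^2+\frac{2\Lambda A}{\lambda}\Big(\frac{r^2}{4}-|x'|^2\Big).
\]
Then $\PP^+(D^2\psi)<0$. By (F2), the maximum of $\pm(h_r-k)-\psi$ over $\overline Q$ is not attained in $Q$. It is not attained where $|x_n|=r/2$ either, since the function increases strictly as we move vertically into $\overline Q$. So it is attained where $|x'|=r/2$, and there $|h_r-k|\le CR^{1+\sigma}$ by \eqref{shift}. As $0\le\psi\le CR^{1+\sigma}$ in $Q$, this proves \eqref{reduce}.

If $l$ is affine and $\partial_nl=0$, then $|h_r-l|\le\norm{h-l}_{L^\infty(U_R)}$ in $B_r$. Apply Lemma \ref{comp}(3) to $k-l$ in $B_{r/2}$. The Taylor polynomial of $k$ is independent of $x_n$, so \eqref{shift} and \eqref{reduce} yield
\[
E(s)\le C(s/R)^{1+\sigma}E(R)+CR^{1+\sigma}\quad\text{for }s\le r/4.
\]
Choose $\theta\le1/(4L+8)$ with $C\theta^{\sigma-\sigma'}\le1/2$. Then
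\[
\frac{E(\theta R)}{(\theta R)^{1+\sigma'}}\le\frac12\,\frac{E(R)}{R^{1+\sigma'}}+C.
\]
Since $E$ is nondecreasing and $E(1/4)\le1$, iteration gives $E(s)\le Cs^{1+\sigma'}$. The slope of a corresponding $l$ is bounded, because $h$ is $C_1$-Lipschitz and $U_s$ contains a ball of radius $c(L)s$.
\end{proof}

\begin{lem}\label{flat}
There are $\rho\in(0,1/16)$, $\epsilon>0$ and $C_0$, depending only on $n,\lambda,\Lambda,\MM,L,\alpha,\sigma,C_\sigma$, with the following property. If $(G,U)$ is $\epsilon$-admissible, $q\in\R^n$, and $v$ is an $\epsilon$-solution for $(G,U,q)$, then there is an affine function $l$ such that
\[
\norm{v-l}_{L^\infty(U_\rho)}\le\rho^{1+\alpha},\qquad|Dl|\le C_0,\qquad\partial_el=0\ \text{ if }U\ne\R^n.
\]
\end{lem}

\begin{proof}
With the constants of Lemma \ref{aff}, fix $\rho$ such that $C(2\rho)^{1+\sigma'}\le\rho^{1+\alpha}/2$. If no $\epsilon$ works, we obtain a sequence $v_j$ as above for which the conclusion fails. Let $h$ be its limit, and let $l$ be given by Lemma \ref{aff} with $s=2\rho$. If $U\ne\R^n$, let $l_j$ be obtained from $l$ by projecting its slope onto $e_j^\perp$. Otherwise let $l_j=l$. Then $l_j\to l$, $|Dl_j|\le C_0$, and
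\[
\limsup_{j\to\infty}\norm{v_j-l_j}_{L^\infty(U^j_\rho)}\le\norm{h-l}_{L^\infty(U_{2\rho})}\le\rho^{1+\alpha}/2.
\]
This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{gen}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{gen}]
Choose $\sigma>\alpha$ and $C_\sigma$ for which \eqref{int} and \eqref{dec} hold. For part (ii) we need \eqref{int} only for solutions constant in the direction $e$, and we use Steps 1--3 only at the given boundary point.

Step 1. We fix the constants. Take $\rho,\epsilon,C_0$ from Lemma \ref{flat}, and put
\[
C_*=\frac3\rho\Big(1+\frac{C_0}{1-\rho^\alpha}\Big).
\]
For a number $r_0\le\min\{R_0,\epsilon,1/8\}$ to be chosen, let
\[
o(r_0)=\sup\big\{|u(x)-u(y)|:x,y\in\overline\Omega\cap B_{7/8},\ |x-y|\le r_0\big\},\qquad a_0=1+\frac{H+H^2}{\delta_0}+\frac{o(r_0)}{r_0}.
\]
Then
\begin{align}\label{small}
r_0^{1-n/p}\big(1+a_0^{m-1}\big)\to0\quad\text{as }r_0\to0.
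\end{align}
If $m<2-n/p$, this follows from $1\le a_0\le C/r_0$. If $m=2-n/p$, it follows from $r_0^{1-n/p}a_0^{m-1}=(r_0a_0)^{m-1}$ and $r_0a_0\le Cr_0+o(r_0)$. In the second case the rate depends on the modulus of continuity of $u$.

Step 2. We show that the following holds if $r_0$ is small enough. Let $x_0\in\overline\Omega\cap B_{3/4}$ and $0<r\le r_0$, where either $x_0\in\partial\Omega$ or $B_r(x_0)\subset\Omega$. Let $l$ be affine with slope $b$, and suppose that
\begin{align}\label{hyp}
\norm{u-l}_{L^\infty(\Omega_r(x_0))}\le ar,\qquad a_0(r/r_0)^\alpha\le a\le C_*a_0,\qquad|b|\le C_*a_0.
\end{align}
If $x_0\in\partial\Omega$, suppose also that
\begin{align}\label{compat}
\beta(x_0)\cdot b+\zeta(x_0)u(x_0)=g(x_0).
\end{align}
Then there is an affine function $\tilde l$, which again satisfies \eqref{compat} if $x_0\in\partial\Omega$, such that
\begin{align}\label{concl}
\|u-\tilde l\|_{L^\infty(\Omega_{\rho r}(x_0))}\le(\rho^\alpha a)(\rho r),\qquad|D\tilde l-b|\le C_0a.
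\end{align}

In this step, the constants $C$ may depend on $\epsilon$, $C_*$ and $H$, but not on $r_0$. Put
\[
v(y)=\frac{(u-l)(x_0+ry)}{ar},\qquad t=\frac ar,\qquad G(M)=\frac{F(tM)}{t},\qquad q=-\frac ba.
\]
If $B_r(x_0)\subset\Omega$, let $U=\R^n$. Otherwise, let $U$ be an $L$-epigraph in the direction $e=\beta(x_0)/|\beta(x_0)|$ that agrees with $(\Omega-x_0)/r$ in $B_1$. Conditions (A1) and (A3) are clear. We have $t\ge1/r_0\ge1/\epsilon$, and (A2) follows by applying \eqref{int} to $tr^{-2}k(r\,\cdot)$. So $(G,U)$ is $\epsilon$-admissible.

Suppose that $v-\phi$ has a local maximum at $y$, with $|D\phi(y)|\le2/\epsilon$ and $|D\phi(y)-q|\ge\epsilon/2$. The corresponding test function for $u$ at $x=x_0+ry$ has gradient $\xi=b+aD\phi(y)$, and $a\epsilon/2\le|\xi|\le Ca_0$. By \eqref{ineq}, one of two alternatives holds. The first is
\[
G(D^2\phi(y))\ge-\tilde f(y),\qquad\tilde f(y)=C\,\frac ra\big(a^{-\gamma}+a_0^m\big)f(x_0+ry).
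\]
By \eqref{hyp} and the inequality $\alpha(1+\gamma)\le1-n/p$,
\begin{align}\label{fsmall}
\|\tilde f\|_{L^p(U_1)}\le Cr^{1-n/p}\big(a^{-1-\gamma}+a_0^ma^{-1}\big)\le Cr_0^{1-n/p}\big(1+a_0^{m-1}\big).
\end{align}
The second alternative is that $y\in\partial U$ and $\beta(x)\cdot\xi+\zeta(x)u(x)\ge g(x)$. Subtract \eqref{compat}, and note that $|u(x)-u(x_0)|\le Ca_0r$ by \eqref{hyp}. This gives $a\,\beta(x_0)\cdot D\phi(y)\ge-Ca_0r^\alpha$. Hence, for small $r_0$,
\[
\partial_e\phi(y)\ge-Cr_0^\alpha\ge-\epsilon/2.
\]
The symmetric statements hold at local minima.

The function $\tilde f$ is continuous on the compact set $\overline{U_1}$, and $\overline{U_1}\setminus U_1$ has measure zero. So there is a smooth $\hat f$ on $\overline{B_2}$ with $\hat f\ge\tilde f$ on $\overline{U_1}$, whose $L^p$ norm is at most twice the right side of \eqref{fsmall}. Let $\psi$ be given by (F4). By \eqref{small}, we can fix $r_0$ so that $\norm{\psi}_{C^1(B_1)}\le\epsilon/2$.

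Suppose that $v+\psi-\phi$ has a local maximum at a point where $\phi$ satisfies \eqref{adm}. Then the previous paragraph but one applies to the test function $\phi-\psi$ for $v$. So at that point either
\[
G(D^2\phi)\ge G(D^2\phi-D^2\psi)+\PP^-(D^2\psi)\ge-\tilde f+\hat f\ge0,
\]
or the point lies on $\partial U$ and $\partial_e\phi\ge-\epsilon$. Thus $v+\psi$ is an $\epsilon$-subsolution. In the same way, $v-\psi$ is an $\epsilon$-supersolution. Hence $v$ is an $\epsilon$-solution. Let $l_v$ be the affine function given by Lemma \ref{flat}. Then $\tilde l(x)=l(x)+ar\,l_v((x-x_0)/r)$ has the required properties.

Step 3. Let $x_0\in\partial\Omega_{3/4}$. Put $r_i=\rho^ir_0$, $a_i=\rho^{i\alpha}a_0$ and
\[
l_0(x)=u(x_0)+\frac{g(x_0)-\zeta(x_0)u(x_0)}{|\beta(x_0)|^2}\,\beta(x_0)\cdot(x-x_0).
\]
By the choice of $a_0$, conditions \eqref{hyp} and \eqref{compat} hold for $(l_0,r_0,a_0)$, and $|Dl_0|\le a_0$. By induction, Step 2 gives affine functions $l_i$ satisfying \eqref{compat} and
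\begin{align}\label{iter}
\norm{u-l_i}_{L^\infty(\Omega_{r_i}(x_0))}\le a_ir_i,\qquad|Dl_{i+1}-Dl_i|\le C_0a_i.
\end{align}
The induction can be continued because $|Dl_i|\le(1+C_0/(1-\rho^\alpha))a_0\le C_*a_0/3$. By \eqref{iter}, the $l_i$ converge to an affine function $l$ with $|u-l|\le C|x-x_0|^{1+\alpha}$. This proves (ii).

Step 4. Let $x_1\in\Omega\cap\overline{B_{1/2}}$ and $d=\min\{\dist(x_1,\partial\Omega),r_0/2\}$. If $d=r_0/2$, take $l=u(x_1)$ and $a=2a_0$. Otherwise, let $x_0$ be a nearest boundary point and choose $i$ with $\rho r_i<2d\le r_i$. Take $l=l_i$ from \eqref{iter}, and $a=a_ir_i/d$.

In both cases \eqref{hyp} holds in $B_d(x_1)$, with $a\le2a_0/\rho$ and $a\le Ca_0(d/r_0)^\alpha$. We iterate Step 2 in the balls $B_{\rho^jd}(x_1)$. By \eqref{concl}, the slopes remain bounded by
\[
\frac{C_*a_0}{3}+\frac{2C_0a_0}{\rho(1-\rho^\alpha)}\le C_*a_0.
\]
For $d<r\le r_0/2$ we use instead \eqref{iter} and the inclusion $\Omega_r(x_1)\subset\Omega_{2r}(x_0)$. Altogether,
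\[
\inf_{l\text{ affine}}\norm{u-l}_{L^\infty(\Omega_r(x_1))}\le Cr^{1+\alpha}\quad\text{for all }x_1\in\overline{\Omega_{1/2}}\text{ and }0<r\le r_0/2.
\]
By (O), each $\Omega_r(x_1)$ contains a ball of radius $c(L)r$. Campanato's characterization of $C^{1,\alpha}$ now gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The function $u/K$ solves \eqref{equ} with $F(K\,\cdot)/K$, $f/K^{1+\gamma}$ and $g/K$ in place of $F$, $f$ and $g$. The new operator satisfies \eqref{maj}. It satisfies \eqref{int} with the same constants because $K\ge1$, and it does so for every $K>0$ if the term $1$ is absent from \eqref{int}. Thus $u/K$ satisfies \eqref{ineq}, with exponents $\gamma^+$ and $m=\gamma^-<1$ and with normalized data. Theorem \ref{gen} now gives Theorem \ref{main}.

The first part of the corollary follows from Proposition \ref{kappa}. If $n\le3$, the restriction of $F$ to $e^\perp$ involves at most two variables. Then $\alpha_{F,e}=1$ by Nirenberg's interior $C^{2}$ estimate in the plane; see \cite[Chapter 4]{FR}.
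\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec6}

\begin{proof}[Proof of \textup{(a)}]
Solutions of $F(D^2h)=0$ solve the equation in \eqref{equ} with $f=0$. So (i), applied in a ball contained in $\Omega$, gives \eqref{int} with $\sigma=\alpha$. If $h$ is independent of $x_n$, it also satisfies the boundary condition with $g=0$. Then (ii), applied at all points of $\partial\Omega_{1/2}$, gives \eqref{int} for such $h$.

Suppose that $(1-n/p)/(1+\gamma^+)<\tau<\alpha$, and let $u_\eta=(|x|^2+\eta^2)^{(1+\tau)/2}$. If $\gamma<0$, add $3x_1$ to $u_\eta$, so that $|Du_\eta|\ge1$ in $B_1$. Then $\partial_nu_\eta=0$ on $\{x_n=0\}$. The function $f_\eta=|Du_\eta|^\gamma F(D^2u_\eta)$ is continuous on $\overline{B_1}$, and
\[
|f_\eta|\le C|x|^{\tau(1+\gamma^+)-1}.
\]
So $f_\eta$ is bounded in $L^p(B_1)$ as $\eta\to0$. Since $|x|^{1+\tau}$ is not $C^{1,\alpha}$ at the origin, both (i) and (ii) fail.
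\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Sufficiency follows from Theorem \ref{main}, since $\alpha_\Delta=1$. Assume conversely that (i) holds. The functions $u_\eta$ above, placed in a ball contained in $\Omega$, give the second inequality in \eqref{range}. It remains to prove that $\alpha<\kappa$. We reduce this to the Dirichlet problem, for which H\"older continuity and boundary decay were related by Aikawa \cite{Ai}.

Place the origin at an arbitrary boundary point, and let $T=L+2$. Let $W$ be the harmonic function in $\Omega_{L+4}$ with boundary values $|x|^\alpha$. Let $a$ solve $\Delta'a=-\partial_nW(x',T)$ in $\{|x'|<1\}$ with zero boundary values, and put
\[
u(x)=a(x')+\int_T^{x_n}W(x',t)\,dt.
\]
Then $|u|\le C$, $\Delta u=0$ and $\partial_nu=W$ in $\Omega_1$. So $u$ solves \eqref{equ} with $f=0$ and $g=|x|^\alpha$, and (i) gives
\begin{align}\label{W}
W(x)\le C|x|^\alpha\quad\text{in }\Omega_1.
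\end{align}

We need the following lower bound. If $V\ge0$ is superharmonic in $\Omega_{2s}$, continuous up to $\partial\Omega_{2s}$, and equal to $|x|^\alpha$ there, then
\begin{align}\label{low}
V\ge cs^\alpha\quad\text{on }\Omega\cap\partial B_s.
\end{align}
Indeed, extend $\min\{V,(s/2)^\alpha\}$ by the constant $(s/2)^\alpha$ outside $\Omega$. The result is nonnegative and superharmonic in $B_{2s}\setminus\overline{B_{s/2}}$, and it equals $(s/2)^\alpha$ in a ball of radius $c(L)s$ about $-se_n$. The weak Harnack inequality along a chain of balls gives \eqref{low}.

Let $w$ be as in \eqref{dec} with $x_0=0$. We may assume that $w\ge0$. For $s\le r/2$ put
\[
\mu(s)=\sup_{\Omega\cap\partial B_s}\frac wW.
\]
By \eqref{low} applied to $W$, we have $\mu(r/2)\le Cr^{-\alpha}$. By the maximum principle, $w\le\mu(s)W$ in $\Omega_s$. If $\mu(2s)>0$, apply \eqref{low} to $V=W-w/\mu(2s)$ and use \eqref{W}. This gives $V\ge c'W$ on $\Omega\cap\partial B_s$, so that $\mu(s)\le(1-c')\mu(2s)$. The last inequality is trivial if $\mu(2s)=0$. By iteration and \eqref{W},
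\[
w(x)\le C(|x|/r)^{\alpha+\theta}
\]
for some $\theta>0$. The constants do not depend on the boundary point or on $r$. Hence $\kappa>\alpha$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
The domain is the intersection of the two uniformly $C^1$ domains $\{\pm x_1<(x_2^+)^{1/s}\}$, so it is exterior flat. Since $s<1$, we can choose $\tau\in(0,\alpha)$ with $\tau\ge1-(1-\alpha)/s$. Let $z=x_2+ix_1$ and
\[
u=\frac{\operatorname{Im}z^{1+\tau}}{1+\tau}.
\]
Then $u$ is harmonic and belongs to $C^1(\overline\Omega)$. Since $\partial_1u(0,x_2)=x_2^\tau$, it does not belong to $C^{1,\alpha}(\overline{\Omega_{1/2}})$.

On the two branches $z=t\pm it^{1/s}$, $0\le t\le1$, of the boundary, $g=\partial_2u=\operatorname{Im}z^\tau$ satisfies
\[
|g|\le Ct^\mu,\qquad|dg/dt|\le Ct^{\mu-1},\qquad\mu=\tau-1+\frac1s\ge\frac\alpha s.
\]
So $g$ is $C^\alpha$ on each branch, and $|g(x)|\le C|x_1|^\alpha$. For $x,y$ on different branches,
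\[
|g(x)-g(y)|\le C\big(|x_1|^\alpha+|y_1|^\alpha\big)\le C|x-y|^\alpha.
\]
Hence $g\in C^\alpha(\partial\Omega_1)$.
\end{proof}

\end{document}
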